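\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mL}{\mathcal{L}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\tw}{\operatorname{tw}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\title{Hypergraphs with a Forbidden Interval of Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call an $\ell$-uniform hypergraph {\em $(s,t)$-disperse} if any $\ell+1$ vertices span at most $s$ edges or at most $t$ non-edges. Gishboliner and Honest proved that $(1,1)$-disperse hypergraphs have polynomial Ramsey numbers, and the case $t=0$ is essentially a 1972 problem of Erd\H{o}s and Hajnal. We determine the tower height of the Ramsey number for all $s,t$ with $\{s,t\}\neq\{1,2\}$ and all large enough $\ell$. It equals $s+t$ if $s\neq t$, and drops to $2s-1$ if $s=t\geq 1$. We also answer two questions of Gishboliner and Honest in the negative.
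\end{abstract}

\section{Introduction}

Erd\H{o}s and Hajnal \cite{EH89} showed that forbidding an induced subgraph forces a graph to have a homogeneous set (a clique or an independent set) far larger than Ramsey's theorem provides. For $\ell$-uniform hypergraphs, or {\em $\ell$-graphs}, the first question about any such restriction is how many logarithms it saves. Write $\log_k$ for the $k$-fold logarithm, with $\log_0 n=n$, and let $\tw_1(m)=m$ and $\tw_{h+1}(m)=2^{\tw_h(m)}$. If the guaranteed size of a homogeneous set in a class is $(\log_{h-1}n)^{\Theta(1)}$, then the Ramsey number of the class is $\tw_h(m^{\Theta(1)})$, and we say that it has {\em tower height} $h$. For the class of all $\ell$-graphs, the classical bounds \cite{EHR,ER} are towers of height $\ell-1$ and $\ell$. For $\ell\geq 4$, forbidding an induced subgraph may save nothing at all \cite{CFS_EH}.

More can be said if one forbids certain numbers of edges on $\ell+1$ vertices. This goes back to 1972, when Erd\H{o}s and Hajnal \cite{EH72} considered $\ell$-graphs in which any $\ell+1$ vertices span at most $s$ edges. They bounded the tower height by $s$ and conjectured that this is tight. Mubayi and Suk \cite{MS} confirmed this for $s\leq \ell-3$; see \cite{BHLW} for sharper estimates and \cite{DHLW} for the case $s=\ell$. Arnold, Gishboliner and Sudakov \cite{AGS} proved that forbidding any one number of edges on $\ell+1$ vertices gives a homogeneous set of size $(\log_{\ell-2}n)^{\Omega(1)}$, and the case $\ell=3$ was studied in detail in \cite{ABGMW,GT}. Most relevant to us, Gishboliner and Honest \cite{GH} called an $\ell$-graph {\em disperse} if it avoids all of the sizes $2,\dots,\ell-1$, and proved that such $\ell$-graphs have homogeneous sets of polynomial size.

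Both \cite{EH72} and \cite{GH} forbid an interval of sizes. In this paper we consider general intervals.

\begin{definition}
An $\ell$-graph is $(s,t)$-disperse if no $\ell+1$ vertices span a number of edges in $\{s+1,\dots,\ell-t\}$. We write $\hom_\ell^{s,t}(n)$ for the largest $m$ such that every $(s,t)$-disperse $\ell$-graph on $n$ vertices has a homogeneous set of size $m$.
\end{definition}
\noindent
Thus disperse means $(1,1)$-disperse. Complementation exchanges $s$ and $t$, so we may assume $s\geq t$. In general, the results above place the number of logarithms in $\hom_\ell^{s,t}(n)$ between $s-1$ and $\ell-2$. Our main result determines this number.

\begin{theorem}\label{thm:main}
Let $s\geq 1$, $0\leq t\leq s$ and $\ell\geq s+t+8$.
\begin{enumerate}
\item If $s>t$ and $(s,t)\neq(2,1)$, then $\hom_\ell^{s,t}(n)=(\log_{s+t-1}n)^{\Theta(1)}$.
\item If $s=t$ and $\ell\geq 3s$, then $\hom_\ell^{s,t}(n)=(\log_{2s-2}n)^{\Theta(1)}$.
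\end{enumerate}
\end{theorem}

The assumption $\ell\geq s+t+8$ says that the forbidden interval contains at least eight sizes. So the tower height does not depend on the uniformity, the contributions of the two sides add up, and one exponential is saved when the interval is symmetric. The theorem of Gishboliner and Honest is the first instance of this saving. For the remaining pair $(2,1)$ we show in Section \ref{sec:concluding} that the Ramsey number is more than single exponential. Our constructions also show that for $\ell\geq12$ and any single forbidden size in $\{2,\dots,\ell-1\}$, the homogeneous sets can be as small as $(\log_{\ell-10}n)^{O(1)}$. Hence the number of logarithms in the bound of \cite{AGS} is optimal up to an additive constant.

Gishboliner and Honest asked whether polynomial-size homogeneous sets are still guaranteed if one forbids only a proper subset of $\{2,\dots,\ell-1\}$, or if one only assumes that the link of every $\ell-2$ vertices is a cograph. A simple construction shows that the answer to both questions is no.

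\begin{proposition}\label{prop:questions}
For all $2\leq j\leq \ell-1$ there are $n$-vertex $\ell$-graphs in which any $\ell+1$ vertices span $0$, $1$, $j$, $\ell$ or $\ell+1$ edges, the link of every $\ell-2$ vertices is a cograph, and all homogeneous sets have size $O(\log n)$.
\end{proposition}

Let us state the two results from which Theorem \ref{thm:main} follows. We regard a hypergraph as a red/blue coloring, with the edges being red, and we order its vertices. For a sequence $X=(x_1,\dots,x_{k+1})$, let $X-i$ be the sequence obtained by deleting $x_i$. Sets are listed in increasing order. Given a coloring of $k$-sets, we say that {\em position} $i$ of $X$ has the color of $X-i$. Positions $1$ and $k+1$ are the {\em ends}.

The Erd\H{o}s--Rado argument \cite{ER} lowers the uniformity by one at the cost of a logarithm, and merges the two positions at one end into a single position. This leads to the following weighted notion, in which $s$ and $t$ are fixed.

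\begin{definition}
Give the positions $1,\dots,k+1$ the weights $w,1,\dots,1,w'$. A coloring of the $k$-subsets of an ordered set is $(w,w')$-good if in every $(k+1)$-set, the red positions have total weight at most $s$ or the blue positions have total weight at most $t$.
\end{definition}

A $(1,1)$-good coloring is just an $(s,t)$-disperse hypergraph. When $s=t=w=w'$ and $k\geq s+2$, a good coloring has the following property: in every $(k+1)$-set, one of the two color classes of positions either has size at most $1$, or has size at most $k-2$ and contains neither end. We call such a class {\em exceptional}, and such a coloring {\em end-disperse}.

\begin{theorem}\label{thm:ordered}
For $k\geq3$, every end-disperse coloring of the $k$-subsets of an ordered $n$-set has a monochromatic set of size $n^{\Omega_k(1)}$.
\end{theorem}

\begin{theorem}\label{thm:construction}
Let $s\geq3$, $0\leq t<s$ and $1\leq w,w'\leq s-1$. Suppose that $h:=s+t+2-w-w'\geq2$ and $k\geq h+8$. Then for every $m\geq2$ there is a $(w,w')$-good coloring of the $k$-subsets of a set of size $\tw_h(m)$, all of whose monochromatic sets have size $m^{O(1)}$.
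\end{theorem}

A disperse hypergraph is end-disperse under every ordering, so Theorem \ref{thm:ordered} extends the main result of \cite{GH}, though with a much smaller exponent. Our proof is different: we show that on a large subset the coloring is locally described by a graph, and then pass from local to global information. Theorem \ref{thm:construction} is proved by stepping up. While the weights are at most $s-2$, we follow the scheme of Mubayi and Suk \cite{MS}. That scheme breaks down when a weight reaches $s-1$, and the main new ingredient is a way to continue past this point.

We prove Theorem \ref{thm:ordered} in Section \ref{sec:structural} and Theorem \ref{thm:construction} in Section \ref{sec:constructions}. Theorem \ref{thm:main} and Proposition \ref{prop:questions} are derived in Section \ref{sec:proof}, and Section \ref{sec:concluding} discusses the cases left open. Implicit constants may depend on the uniformity and on $s,t$. For vertex sets $A,B$, we write $A<B$ if all of $A$ precedes all of $B$. We use Spencer's bound \cite{Spencer}: an $n$-vertex $r$-graph with at most $dn$ edges, $d\geq1$, has an independent set of size $\Omega(nd^{-1/(r-1)})$.

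\section{Structural Results}\label{sec:structural}

Throughout this section, $k\geq3$ and $\chi$ is an end-disperse coloring of $k$-sets. The graphs which describe $\chi$ locally are the following.

\begin{definition}
A model of a vertex set $W$ is a red/blue coloring $F$ of the pairs in $W$ such that:
\begin{enumerate}
\item[(M1)] If a $k$-set $T\subseteq W$ is split into nonempty sets $T_1<T_2$, and all pairs between $T_1$ and $T_2$ have the same color, then $T$ has this color.
\item[(M2)] There are no $x<x'<z<y<y'$ in $W$ with $F(xz)=F(x'z)\neq F(zy)=F(zy')$ and $F(xy)=F(x'y')\neq F(xy')=F(x'y)$.
\end{enumerate}
A set is $M$-modelled if each of its subsets of size at most $M$ has a model.
\end{definition}
\noindent
Models of different subsets need not agree with each other.

\begin{lemma}\label{lem:models}
For every $M\geq k$ there is $c>0$ such that if $\chi$ has $n$ vertices and $n$ is large, then there is an $M$-modelled set of size at least $n^c$.
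\end{lemma}

\begin{proof}
Let $L$ be large in terms of $M$. By a theorem of Erd\H{o}s \cite{Erdos64}, there is $\gamma\in(0,1)$ such that every family of at least $n^{M-\gamma}$ $M$-tuples of vertices contains a product $V_1\times\dots\times V_M$ with all $|V_i|=L$. The {\em pattern} of an $M$-set is the coloring it induces, up to order isomorphism. Call a pattern rare if it occurs fewer than $n^{M-\gamma}$ times. There are $O(1)$ patterns, so Spencer's bound gives a set $U$ of size $\Omega(n^{\gamma/(M-1)})$ in which no rare pattern occurs. It is enough to find a model of each $M$-set $W\subseteq U$.

There are $L$-sets $V_1<\dots<V_M$ all of whose transversals have the pattern of $W$. By the product Ramsey theorem \cite{GRS}, we can shrink them to size $k+1$ so that the color of a $k$-subset of their union depends only on how many vertices it has in each $V_i$. This extends $\chi$ to a coloring $f$ of the non-decreasing $k$-term sequences over $W$, such that every non-decreasing $(k+1)$-term sequence has an exceptional class. Equal entries have positions of the same color. Hence an end whose entry is repeated is never in the exceptional class.

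Let $T$ be a $k$-term sequence with first entry $x$ and last entry $z\neq x$. Call the entries different from $x$ and $z$ {\em inner}, and let $T^+$ be $T$ with one more copy of $x$. If $z$ is repeated, then neither end of $T^+$ is exceptional, so both have the same color. In other words, we may trade a copy of $z$ for a copy of $x$. Thus $f(T)$ depends only on $x$, $z$ and the inner entries. Let $F(xz)$ be its value when there are no inner entries.

We prove (M1) for all such sequences $T$, where $T_1<T_2$ is a split of the set of values, by induction on the number of inner entries. Suppose that all pairs between $T_1$ and $T_2$ are red. If there are no inner entries then we are done. Otherwise, by symmetry, some inner entry $u$ lies in $T_2$, and we may assume that $z$ is not repeated. Deleting $u$ or $z$ from $T^+$ leaves a sequence which meets both $T_1$ and $T_2$ and has fewer inner entries, so is red. Thus the red class of $T^+$ contains an end and another position, and the exceptional class is the blue one. As $x$ is repeated in $T^+$, position $1$ is red. That is, $f(T)$ is red.

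Finally, suppose that (M2) fails, with $xz,x'z$ blue and $zy,zy'$ red. We write $z^j$ for $j$ copies of $z$. By (M1), we have $f(u,z^{k-2},v)=F(uv)$ for $u\in\{x,x'\}$ and $v\in\{y,y'\}$: split after $u$ if $uv$ is blue, and before $v$ if it is red. Also, $f(x,x',z^{k-2})$ is blue. So in $(x,x',z^{k-2},v)$ the last position is blue, and the first two positions have different colors. The exceptional class must then be the red one, and since it has size at most $k-2$, the positions of $z$ are blue. Hence $f(x,x',z^{k-3},v)$ is blue for both choices of $v$. Symmetrically, $f(u,z^{k-3},y,y')$ is red for both choices of $u$. Now the first two positions of $(x,x',z^{k-3},y,y')$ are red and the last two are blue, so it has no exceptional class, a contradiction.
\end{proof}

Set $q=5k$. Let $P$ be a set of at least $k-1$ vertices, and let $v$ be a vertex before or after all of $P$. We say that $v$ is {\em red to} $P$ if every set consisting of $v$ and $k-1$ vertices of $P$ is red. By (M1), in every model of a set containing $P\cup\{v\}$:
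\begin{enumerate}
\item[(a)] if all pairs between $v$ and $P$ are red, then $v$ is red to $P$;
\item[(b)] if $v$ is red to $P$, then at most $k-2$ pairs between $v$ and $P$ are blue.
\end{enumerate}
Sets $A<B$ form a {\em red pair} if all $k$-subsets of $A\cup B$ meeting both $A$ and $B$ are red. The same definitions and facts apply to blue. The next lemma identifies pairs of vertices on which all models agree.

\begin{lemma}\label{lem:pivot}
Let $A<Z<B$ be subsets of a $7k$-modelled set, with $|Z|=q$. Suppose that every vertex of $A$ is blue to $Z$ and every vertex of $B$ is red to $Z$, or vice versa. Then there is a coloring $g$ of $A\times B$ such that:
\begin{enumerate}
\item each $g(x,y)$ equals $\chi(\{x,y\}\cup Z')$ for some $(k-2)$-set $Z'\subseteq Z$;
\item the sets $N(x)=\{y\in B: g(x,y)\text{ is blue}\}$, $x\in A$, form a chain under inclusion;
\item if $g$ is constant on $A'\times B'$, then $A',B'$ form a pair of that color.
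\end{enumerate}
\end{lemma}

\begin{proof}
Assume the first alternative. Fix $x\in A$, $y\in B$ and two models of sets containing $Z\cup\{x,y\}$. By (b), all but at most $4(k-2)$ vertices $z\in Z$ have $xz$ blue and $zy$ red in both models. Let $Z'$ consist of $k-2$ such vertices. By (M1), the color of $xy$ in each model is $\chi(\{x,y\}\cup Z')$. So this color does not depend on the model, and we call it $g(x,y)$.

If $N(x)$ and $N(x')$ are incomparable, choose $y\in N(x)\setminus N(x')$ and $y'\in N(x')\setminus N(x)$. In a model of $Z\cup\{x,x',y,y'\}$, some $z\in Z$ has blue pairs to $x,x'$ and red pairs to $y,y'$, contradicting (M2). For the last item, apply (M1) in a model of $T\cup Z$, for each $k$-set $T\subseteq A'\cup B'$ meeting both sets.
\end{proof}

\noindent
We now find monochromatic pairs, first when both colors are dense and then when one of them is sparse.

\begin{lemma}\label{lem:dense}
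For every $\varepsilon>0$ there are $M$ and $\rho>0$ such that the following holds. If $U$ is a large enough $M$-modelled set in which both colors have density at least $\varepsilon$, then $U$ contains a red or blue pair $A,B$ with $|A|,|B|\geq\rho|U|$.
\end{lemma}

\begin{proof}
Let $M$ be large. The red density in a random $M$-set $W\subseteq U$ has variance $O_k(1/M)$, so with probability at least $1/2$ both colors have density at least $\varepsilon/2$ in $W$. We claim that each such $W$ contains $x<Z<y$ with $|Z|=q$, where one of $x,y$ is red to $Z$ and the other is blue to $Z$.

Suppose not, and let $F$ be a model of $W$. By (a), for all $x<y$ there are fewer than $2q$ vertices $z$ between them with $F(xz)\neq F(zy)$. Let $a$ and $b$ be the first and last vertices of $W$. Considering the triples $(a,u,b)$, $(a,u,v)$ and $(u,v,b)$, we see that all but $O(qM)$ pairs $u<v$ satisfy
$$F(ub)=F(au)=F(uv)=F(vb).$$
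It follows that $F(ub)$ is the same for all but $O(q)$ vertices $u$, and then that all but $O(qM)$ pairs have the same color. By (M1), the other color has density $O_k(1/M)$ among the $k$-subsets of $W$. This contradiction proves the claim.

Thus $U$ contains $\Omega(|U|^{q+2})$ such configurations, and by averaging there are $A<Z<B$ as in Lemma \ref{lem:pivot} with $|A|,|B|=\Omega(|U|)$. Let $N$ be a median member of the chain $(N(x))_{x\in A}$. Then $g$ is blue between half of $A$ and $N$, and red between half of $A$ and $B\setminus N$. One of these is the required pair.
\end{proof}

\begin{lemma}\label{lem:sparse}
There are $C\geq3$ and $\varepsilon>0$, depending only on $k$, such that the following holds for all $0<\beta\leq\varepsilon$. Let $S$ be a $(k+1)(q+1)$-modelled set with $|S|\geq\beta^{-C}$ and blue density at most $\beta$. Then $S$ contains either
\begin{enumerate}
\item a set of size at least $\beta|S|$ with blue density at most $\beta^2$, or
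\item sets $A_1<\dots<A_p$ of size at least $\beta^C|S|$, where $p\geq\beta^{-1/C}$, such that $A_i$ and $A_{i+1}\cup\dots\cup A_p$ form a red pair for each $i<p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $C$ large and $\varepsilon$ small, and assume that the first outcome fails. Put $n=|S|$ and $\eta=\beta^{1/k}$. Let $S_0$ be the set of vertices lying in at most $\beta n^{k-1}$ blue $k$-subsets of $S$. Then $|S_0|\geq n/2$.

\begin{claim}\label{claim:red}
For each $P\subseteq S_0$ of size $q$ or $q+1$, fewer than $\eta n$ of the vertices of $S$ after $P$ are not red to $P$.
\end{claim}
\begin{proof}
Otherwise, choose a random set $Y$ of $k(q+1)$ such vertices. The expected number of blue sets with one vertex in $P$ and $k-1$ in $Y$ is $O(\beta/\eta^{k-1})=O(\eta)<1$. So we can choose $Y$ such that every vertex of $P$ is red to $Y$. By (b), in a model of $P\cup Y$ some $y\in Y$ has only red pairs to $P$. By (a), $y$ is red to $P$, a contradiction.
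\end{proof}

\begin{claim}\label{claim:blue}
Every $I\subseteq S$ with $|I|\geq\beta n$ contains sets $A<Z$ with $|A|\geq\beta^Cn$ and $|Z|=q$, such that every vertex of $A$ is blue to $Z$.
\end{claim}
\begin{proof}
At least a $\gamma$-fraction of the tuples in $I^k$ are increasing and blue, where $\gamma=\beta^2/k^k$. Choose $x\in I$ and $V_2,\dots,V_k\in I^q$ at random. By $k-1$ applications of Jensen's inequality, with probability at least $\gamma^{q^{k-1}}$ all tuples in $\{x\}\times V_2\times\dots\times V_k$ are increasing and blue. Since $|I|\geq\beta^{1-C}$, at least half of this probability remains if we require the entries to be distinct. Consider a model of such a configuration. If $x$ had a red pair to each $V_i$, then (M1) would give a red transversal. So by (a), $x$ is blue to some $V_i$. Averaging gives a $q$-set $Z$ such that at least $\gamma^{q^{k-1}}|I|/(2k)\geq\beta^Cn$ earlier vertices of $I$ are blue to $Z$.
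\end{proof}

Let $p=\lfloor\eta^{-1/3}\rfloor$, and split $S_0$ into intervals $I_1<\dots<I_p$ of size at least $n/(3p)$. We choose $A_i\subseteq I_i$ in turn, each time discarding at most $2\eta n$ vertices from the later intervals. When we reach $I_i$, at least $n/(3p)-2p\eta n\geq\beta n$ of its vertices remain. Apply Claim \ref{claim:blue} to them to get $A_i<Z$. Let $B$ be the set of vertices in the later intervals which are red to $Z$, and apply Lemma \ref{lem:pivot} to $A_i<Z<B$. By its first item, no vertex of $N(x)$ is red to $Z\cup\{x\}$, so $|N(x)|<\eta n$ by Claim \ref{claim:red}. As these sets form a chain, their union also has size less than $\eta n$. Discard this union, together with the fewer than $\eta n$ later vertices outside $B$. Then $A_i$ forms a red pair with all that remains in the later intervals.
\end{proof}

We combine the two lemmas by iterative sparsification, as in the work of Nguyen, Scott and Seymour \cite{NSS}.

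\begin{proof}[Proof of Theorem \ref{thm:ordered}]
Take $C,\varepsilon$ from Lemma \ref{lem:sparse}, and then $M\geq(k+1)(q+1)$ and $\rho$ from Lemma \ref{lem:dense}. Let $\mu(U)$ be the product of the sizes of a largest red and a largest blue subset of $U$. If $A,B$ form a red pair, then red subsets of $A$ and $B$ can be united, so $\mu(A\cup B)\geq\mu(A)+\mu(B)$; this is the cohypergraph argument of \cite{GH}. The same holds for blue pairs. By Lemma \ref{lem:models}, it suffices to show that $\mu(U)\geq|U|^c$ for all $M$-modelled sets $U$, where $c>0$ is small. We use induction on $n=|U|$. By the choice of $c$, we may assume that $n$ is large.

If both colors have density at least $\varepsilon$, then Lemma \ref{lem:dense} gives $\mu(U)\geq2(\rho n)^c\geq n^c$. So suppose that blue has density at most $\varepsilon$. We maintain a number $\beta$ and a set $S\subseteq U$ with $|S|\geq\beta n$ and blue density at most $\beta$, starting with $\beta=\varepsilon$ and $S=U$. As long as $\beta>n^{-1/(C+1)}$, Lemma \ref{lem:sparse} applies. Its second outcome gives
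$$\mu(U)\geq\beta^{-1/C}(\beta^{C+1}n)^c\geq n^c.$$
Its first outcome lets us replace $\beta$ by $\beta^2$. If only the first outcome occurs, we reach $n^{-2/(C+1)}\leq\beta\leq n^{-1/(C+1)}$. Then $|S|\geq\beta^{-1}$, and a random subset of $S$ of size $\lfloor\beta^{-1/k}\rfloor\geq n^c$ is red with positive probability.
\end{proof}

\section{Constructions}\label{sec:constructions}

In this section we prove Theorem \ref{thm:construction}. We begin with the usual stepping-up notation. Order $Q_D=\{0,1\}^D$ lexicographically, let $\delta(x,y)$ be the first coordinate in which $x$ and $y$ differ, and put $\delta(x,x)=D+1$. All sequences below are non-decreasing. A non-constant sequence $(x_1,\dots,x_k)$ in $Q_D$ is divided by the coordinate $\delta(x_1,x_k)$ into a {\em left part} and a {\em right part}.

Dividing a set $X$ repeatedly gives an ordered binary tree with leaf set $X$, called the {\em shape} of $X$. We call its internal vertices {\em nodes}, and a node with two leaf children a {\em cherry}. The {\em level} of a node is the coordinate used to divide it. Let $\Delta(X)$ be the sorted sequence of the levels of all $|X|-1$ nodes. Deleting a vertex from $X$ suppresses its parent, and so deletes the level of that parent from $\Delta(X)$.

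A sequence {\em peels $r$ times} if for each $i\leq r$, the left part of $(x_i,\dots,x_k)$ exists and has length $1$. A $k$-set which peels $k-1$ times is a {\em left comb}, and a {\em right comb} is the mirror image of a left comb. Subsets of a comb are combs of the same kind, and every nonempty set of levels of a comb is $\Delta$ of one of its subsets. The following observation is immediate from the definitions.
\begin{enumerate}
\item[(P)] Suppose that $X=(x_1,\dots,x_{k+1})$ peels exactly $p$ times, and $X-i$ peels more than $p$ times. Then either the left part of $(x_{p+1},\dots,x_{k+1})$ has length $2$ and $i\in\{p+1,p+2\}$, or its right part has length $1$ and $i=k+1$. Both can occur for the same $X$ only if $p=k-2$.
\end{enumerate}

\begin{lemma}\label{lem:shapes}
Suppose that $S\subseteq Q_D$ contains no comb with $m$ vertices. Then its shape has depth less than $2m$. If $|S|\geq(2m)^k$, then some subset of $S$ has the shape of the complete binary tree of depth $k$, and hence $S$ contains all shapes with $k$ leaves.
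\end{lemma}
\begin{proof}
A path from the root through $2m$ nodes turns in the same direction at least $m$ times. Taking one vertex from the other side at each of these turns gives a comb. Let $f(d,k)$ be the largest size of a set of depth at most $d$ containing no complete binary tree of depth $k$. Then $f(0,k)=f(d,1)=1$ and $f(d,k)\leq f(d-1,k)+f(d-1,k-1)$, so $f(d,k)\leq(d+1)^{k-1}$.
\end{proof}

So if one shape is always red and another is always blue, then to bound the monochromatic sets up to a polynomial it suffices to bound the monochromatic combs. Our red shape, which plays the role of the zigzags in \cite{MS}, is as follows. For $j\geq2$, let $T_j$ be obtained from any shape with $j$ leaves by replacing each leaf with a cherry. Writing $\bullet$ for a leaf, set
$$\tau_{2j+6}=((\bullet,T_2),(T_j,\bullet)),\qquad \tau_{2j+7}=((\bullet,(T_2,\bullet)),(T_j,\bullet)).$$
Thus for each $k\geq10$, the shape $\tau_k$ has $k$ leaves. Each of its two parts has at least five leaves and at least two cherries, its first and last leaves are not in cherries, and no subtree of $\tau_k$ or of its mirror image peels twice. Fix also a shape $\sigma_k\neq\tau_k$ with $k$ leaves, at least three in each part.

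\begin{lemma}\label{lem:tau}
For every $(k+1)$-set $X$, the positions $i$ for which $X-i$ has shape $\tau_k$ lie within two consecutive positions, or within three consecutive positions none of which is an end.
\end{lemma}
\begin{proof}
Let $i$ and $j\geq i+2$ be two such positions, and let $Y$ be the set of leaves below the lowest common ancestor of $x_i$ and $x_j$. Then $Y\setminus\{x_i\}$ and $Y\setminus\{x_j\}$ correspond to the same subtree of $\tau_k$. If both parts of $Y$ had size at least $2$, these two sets would have left parts of different sizes. So by symmetry we may assume that the left part of $Y$ is $\{x_i\}$. Then $Y\setminus\{x_j\}$ peels once, and hence so does $Y\setminus\{x_i\}$. If $|Y|\geq4$, it follows that $Y\setminus\{x_j\}$ peels twice, which is impossible. So $|Y|=3$ and $j=i+2$. Now $Y\setminus\{x_j\}$ is a cherry of $\tau_k$, so neither $i$ nor $j$ is an end.
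\end{proof}

The next lemma is the key to handling an end of weight $s-1$. It gives colorings in which deleting the last entry can change the color only if no other deletion does. We write $R(X)$ for the set of red positions of $X$.

\begin{lemma}\label{lem:psi}
For all $r\geq1$ and $m\geq2$, there is a coloring $\psi_r$ of all sequences of length at least $r+2$ over an ordered set of size $\tw_{r+1}(m)$, such that the following hold for every $k\geq r+2$.
\begin{enumerate}
\item The color of a sequence depends only on its first $r+1$ entries and its last entry. The first two entries of a red sequence are distinct.
\item If $X$ is red and has length $k+1$, then $R(X)\supseteq\{r+1,\dots,k+1\}$.
\item If $X$ is blue and has length $k+1$, then $R(X)\subseteq[r+1]$ or $R(X)=\{k+1\}$.
\item In the induced coloring of $k$-sets, all monochromatic sets have size $m^{O_k(1)}$.
\end{enumerate}
\end{lemma}

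\begin{proof}
The ground set is $Q_D$ with $D=\tw_r(m)$. For $r=1$, a sequence is red if it peels once. Items 1 and 2 are clear, and Item 3 follows from (P). Left combs are red, right combs are blue, and no comb has more than $m+1$ vertices, so Item 4 follows from Lemma \ref{lem:shapes}.

Let $r\geq2$. By induction (with $m+1$ in place of $m$), we have $\psi_{r-1}$ on $[D+1]$. For $X=(x_1,\dots,x_k)$, define
\begin{align*}
\Lambda(X)&=(\lambda_1,\dots,\lambda_{k-1}),\quad\text{where }\lambda_i=D+2-\delta(x_1,x_{i+1}),\\
\Pi(X)&=(\delta(x_1,x_k),\dots,\delta(x_{r+1},x_k)).
\end{align*}
Both sequences are non-decreasing. We have $\Lambda(X-i)=\Lambda(X)-(i-1)$ for $i\geq2$, and if $\lambda_1<\lambda_2$ then also $\Lambda(X-1)=\Lambda(X)-1$. Color $X$ red if $x_1<x_2$ and at least one of the following holds:
\begin{enumerate}
\item[(A)] $\Lambda(X)$ is red under $\psi_{r-1}$;
\item[(B)] the left part of $X$ has length $2$;
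\item[(C)] $X$ peels $r$ times and $\Pi(X)$ is blue under $\psi_{r-1}$.
\end{enumerate}
Note that (A) fails whenever $(x_1,x_2,x_3)$ peels once, since then $\lambda_1=\lambda_2$. Item 1 is clear.

For Item 2, we check that deleting an entry at a position $i>r$ preserves each condition. For (A) this holds by induction, and for (B) it is clear. For (C), the sequence still peels $r$ times, and $\Pi$ is unchanged except that its last entry may increase, say from $y$ to $z$. If $(\pi_1,\dots,\pi_r,z)$ were red under $\psi_{r-1}$, then $(\pi_1,\dots,\pi_r,y,z)$ would be red by Item 1, and $(\pi_1,\dots,\pi_r,y)$ would be red by Item 2. So $\Pi$ stays blue.

For Item 3, let $X$ be blue of length $k+1$. If $x_1=x_2$ then $R(X)\subseteq\{1,2\}$, so assume $x_1<x_2$. Then $X$ fails (A), (B) and (C). Suppose that $X-i$ is red for some $i\geq r+2$. We show that $i=k+1$ and that $X-j$ is blue for all $j\leq k$.

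{\em Case 1: $X-i$ satisfies (A).} By induction, $R(\Lambda(X))=\{k\}$. Hence $i=k+1$, $\lambda_1<\lambda_2$ and $\lambda_{k-1}<\lambda_k$. The last inequality says that the right part of $X$ has length $1$, so $X-j$ fails (B) and (C). It also fails (A), since $\Lambda(X-j)=\Lambda(X)-\max(j-1,1)$.

{\em Case 2: $X-i$ satisfies (B).} As $i\geq4$ and $X$ fails (B), the right part of $X$ must consist of $x_i$ alone. So $i=k+1$, and again $X-j$ fails (B) and (C). If $j\leq2$, then the first three entries of $X-j$ peel once, so (A) fails. If $3\leq j\leq k$, then $\Lambda(X-j)=\Lambda(X)-(k-1)$, because $\lambda_2=\dots=\lambda_{k-1}$. This sequence is blue by induction, as $k-1>r$.

{\em Case 3: $X-i$ satisfies (C).} We claim that $i=k+1$, and that for some $p\leq r$ the sequence $X$ peels $p$ times and the right part of $(x_{p+1},\dots,x_{k+1})$ has length $1$. If $X$ peels fewer than $r$ times, this follows from (P). Otherwise $\Pi(X-i)\neq\Pi(X)$, which gives the claim with $p=r$. Now one of the two parts of $X-j$ has length $1$, so (B) fails. Since $X-i$ peels twice, the first three entries of $X-j$ peel once, so (A) fails. Finally, $X-j$ peels $r$ times only if $p=r$ and $j>r$, and then $\Pi(X-j)=\Pi(X)$ is red. So (C) fails too.

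For Item 4, a $k$-set whose left part has size $2$ is red, and a $k$-set whose left part is a left comb of size $3$ is blue. By Lemma \ref{lem:shapes}, it remains to bound the size of a monochromatic comb $y_1<\dots<y_N$. In a right comb only (A) can hold, and the $k$-subsets containing $y_1$ show that the $N-1$ entries of $\Lambda(y_1,\dots,y_N)$ form a monochromatic set for $\psi_{r-1}$ on $(k-1)$-sets. In a left comb only (C) can hold, and the first $N-k$ levels form a monochromatic set for $\psi_{r-1}$ on $(r+1)$-sets. In both cases $N\leq m^{O_k(1)}$ by induction.
\end{proof}

The case $h=3$ of Theorem \ref{thm:construction} needs one more ingredient. Suppose that the set $[D]$ of levels is itself identified, in order, with a subset of a cube. For $X\subseteq Q_D$ with $|X|\geq3$, call a node of $X$ {\em shallow} if its level is in the left part of $\Delta(X)$, and {\em deep} otherwise. The root is shallow, and all nodes below a deep node are deep. Removing the shallow nodes cuts $X$ into intervals, which we call {\em pieces}. Deleting a vertex from $X$ keeps the status of all remaining nodes, and simply removes the vertex from its piece, unless its parent is the only shallow node or the only deep node.

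Declare none, one or both of the two ends (first and last) to be {\em free}. Let $\mS$ be the family of sets in which a single piece contains all vertices, except possibly those at free ends.

\begin{lemma}\label{lem:pieces}
Let $k\geq6$ and $|X|=k+1$. If $X\in\mS$, then $X-i\in\mS$ for all positions $i$, except possibly one free end. If $X\notin\mS$, then the positions $i$ with $X-i\in\mS$ lie within two consecutive positions.
\end{lemma}
\begin{proof}
If $X\in\mS$, then $X$ has at least $k-2$ deep nodes. So $X-i\in\mS$ unless the parent of $x_i$ is the only shallow node. This holds for at most one $i$, which is then a free end.

Let $X\notin\mS$. If $X$ has just one deep node, then this node is a cherry, and deleting a vertex outside it leaves only pieces of size at most $2$. If the only shallow node is the parent of some $x_j$, then $j$ is an end which is not free, and $X-i\notin\mS$ for $i\neq j$. In all other cases, no deletion changes the status of a node. Suppose that $X-i\in\mS$ for some $i$. Then $X$ has a unique piece of size at least $k-2$, and on one side of this piece there are more vertices than $\mS$ allows. There can be at most two vertices on that side, and every such $i$ is the position of one of them.
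\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
We use induction on $h$. The vertex set is $Q_D$ with $D=\tw_{h-1}(m)$. Call a family of $k$-sets good if coloring exactly its members red gives a $(w,w')$-good coloring. Since $w,w'\leq s-1$ and $s\geq3$, two consecutive positions have weight at most $s$, and so do three positions which are not ends. By Lemma \ref{lem:tau}, every subfamily of the family $\mT$ of sets of shape $\tau_k$ is good. For $h=2$ we take $\mT$ as the red family. As $Q_m$ has no comb with $m+2$ vertices, Lemma \ref{lem:shapes} finishes this case.

Let $h\geq3$. Define a family $\mL$ of $k$-sets as follows.
\begin{enumerate}
\item[(L1)] If $w'\leq s-2$, take a $(w,w'+1)$-good coloring of the $(k-1)$-subsets of $[D]$ given by induction. Let $\mL$ consist of the left combs $Y$ with $\Delta(Y)$ red.
\item[(L2)] If $w'=s-1$ and $h\geq4$, put $r=h-2=t+1-w$ and take $\psi_r$ on $[D]$ from Lemma \ref{lem:psi}. Let $\mL$ consist of the sets $Y$ which peel $r$ times and have $\Delta(Y)$ red.
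\item[(L3)] If $w'=s-1$ and $h=3$, let $\mL=\emptyset$.
\end{enumerate}
Let $\mR$ be the mirror image of the family defined in the same way with $w$ and $w'$ exchanged. Here mirroring complements all coordinates, which reverses the order and preserves levels.

\begin{claim}\label{claim:L}
The families $\mL$ and $\mR$ are good.
\end{claim}
\begin{proof}
By symmetry it is enough to consider $\mL$. Let $|X|=k+1$ and $R=\{i:X-i\in\mL\}$.

Consider (L1). If $X$ is a left comb, then $\Delta(X-i)=\Delta(X)-\min(i,k)$. So the last position of $\Delta(X)$ stands for two positions of $X$, of total weight $w'+1$, and we are done by the choice of the coloring of $[D]$. If $X$ is not a left comb, then by (P), $R$ lies within two consecutive positions or within the last three. The latter have weight $w'+2\leq s$.

Consider (L2). If $X$ peels fewer than $r$ times, then $R$ lies within two consecutive positions by (P). So suppose that $X$ peels $r$ times. The first $r+1$ entries of $\Delta(X)$ are then the levels of the top $r+1$ nodes, and they are smaller than all other entries. If $\Delta(X)$ is red, then by Item 2 of Lemma \ref{lem:psi}, $R$ contains all positions outside $[r]$, and $[r]$ has weight $w+r-1=t$. If $\Delta(X)$ is blue, we use Item 3. When only the last position of $\Delta(X)$ is red, the last entry is the level of a unique node, and $R$ consists of positions of its children, so it lies within two consecutive positions. Otherwise, each $i\in R$ is the position of a child of one of the top $r+1$ nodes. If $X$ peels $r+1$ times, this gives $R\subseteq[r+1]$, which has weight $t+1\leq s$. If it does not, then $X-i$ peels only $r-1$ times for $i\leq r$, and so $|R|\leq1$.
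\end{proof}

\begin{claim}\label{claim:apart}
For every $(k+1)$-set $X$, at most one of $\mL,\mR,\mT$ contains a subset of $X$.
\end{claim}
\begin{proof}
Members of $\mL$ peel twice, so after deleting any vertex their left part has size $1$. The same holds for the right part in $\mR$. After deleting a vertex from a member of $\mT$, both parts have size at least $4$. So members of different families cannot share $k-1$ vertices.
\end{proof}

Suppose that $h\geq4$, and let the red family be $\mL\cup\mR\cup\mT$. It is good by the two claims. Sets of shape $\tau_k$ are red and sets of shape $\sigma_k$ are blue. The levels of a monochromatic comb form a monochromatic set in the coloring of $[D]$ used to define $\mL$ or $\mR$, so such a comb has size $m^{O(1)}$. We are done by Lemma \ref{lem:shapes}.

It remains to treat $h=3$. Now $[D]$ is identified with $Q_m$, and the members of $\mL\cup\mR$ are combs whose level sets have shape $\tau_{k-1}$. Declare the first end free if $w'=s-1$, and the last end free if $w=s-1$. As $w+w'=s+t-1$, a free end has weight $t$. Let $\mT'$ consist of the members of $\mT$ with at least two deep nodes, and let the red family be $\mS\cup\mL\cup\mR\cup\mT'$.

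\begin{claim}\label{claim:S}
If $|X|=k+1$, $X-i\in\mL\cup\mR\cup\mT'$ and $X-j\in\mS$, then $X\in\mS$.
\end{claim}
\begin{proof}
Put $Y=X-i$. Either $Y$ has at least five shallow and five deep nodes, or it has at least two deep nodes and both of its parts have size at least $5$. In both cases all pieces of $Y$ have size at most $k-5$, so $i\neq j$, and deleting $x_j$ from $Y$ removes neither the only shallow node nor the only deep node. Hence $Y'=Y\setminus\{x_j\}$ has only pieces of size at most $k-5$, and $\Delta(Y')$ and $\Delta(Y)$ have the same longest common prefix in $Q_m$. Let $I\subseteq[D]$ be the interval of levels with this prefix.

On the other hand, $X-j=Y'\cup\{x_i\}$ has a piece of size at least $k-2$. So the parent of $x_i$ must be the only shallow node of $X-j$, and $x_i$ is at a free end of $X-j$. The level $\lambda$ of this node lies before $I$. Thus $\delta(x_i,y)=\lambda$ for all $y\in Y$, and the pieces of $X$ are $\{x_i\}$ and $Y$. So $X\in\mS$.
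\end{proof}

If $X\in\mS$, then its blue positions have weight at most $t$ by Lemma \ref{lem:pieces}. If $X\notin\mS$, then at most one of the four families contains a $k$-subset of $X$, by Claims \ref{claim:apart} and \ref{claim:S}. So the coloring is good, by Lemmas \ref{lem:tau} and \ref{lem:pieces} and Claim \ref{claim:L}.

Let $S$ be monochromatic. If $m'=m^{O(1)}$ is large enough, then by Lemma \ref{lem:shapes} applied in $Q_m$, the levels of any comb with $m'$ vertices contain all shapes with $k-1$ leaves. A left comb of size $k$ is blue if its level set has shape $\sigma_{k-1}$. It is red if its level set has shape $\tau_{k-1}$ (when $w'\leq s-2$) or is a left comb (when $w'=s-1$). The same applies to right combs, so $S$ contains no comb with $m'$ vertices, and has depth less than $2m'$.

Suppose that $|S|$ exceeds a sufficiently large power of $m$. Then $S$ contains a set of shape $\sigma_k$, which is blue. We finish by finding a member of $\mT'$ in $S$. Following the larger part from the root, we find a node of $S$, of level $\lambda$ say, both of whose parts have size at least $(|S|-1)/(2m')$. Each part $P$ contains at least $|P|/(2m')$ cherries. Label a cherry of level $\lambda'$ by $\delta(\lambda,\lambda')\in[m]$, computed in $Q_m$. In each part, select $(2m')^k$ cherries with a common label. Applying Lemma \ref{lem:shapes} to one vertex from each selected cherry, we find in each part a complete binary tree of depth $k+1$ all of whose cherries are selected. Inside these trees we find the two parts of a set $Y$ of shape $\tau_k$, again using only selected cherries. The root of $Y$ has level $\lambda$, so whether a cherry of $Y$ is deep depends only on its label. Some cherry of $Y$ is deep, and there is another cherry in the same part. Hence $Y\in\mT'$, contradicting that $S$ is monochromatic.
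\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The Erd\H{o}s--Rado argument \cite{ER} shows that for $r\geq3$, every 2-coloring of the $r$-subsets of an ordered $n$-set has a subset of size $(\log n)^{\Omega(1)}$ on which the color of an $r$-set does not depend on its last vertex. As in \cite{AGS}, we apply it at both ends.

\begin{lemma}\label{lem:ER}
Let $G$ be an $(s,t)$-disperse $\ell$-graph on $n$ vertices, and let $w,w'\geq1$ satisfy $k:=\ell+2-w-w'\geq2$. Then there is a $(w,w')$-good coloring of the $k$-subsets of a set of $(\log_{w+w'-2}n)^{\Omega(1)}$ vertices, whose monochromatic sets are homogeneous in $G$.
\end{lemma}
\begin{proof}
Order $V(G)$ arbitrarily. Apply the Erd\H{o}s--Rado argument $w'-1$ times, and then $w-1$ times in the reverse order. This gives a set of the required size on which the color of an $\ell$-set depends only on the $k$-set left after removing its first $w-1$ and last $w'-1$ vertices. Set aside the first $w-1$ and last $w'-1$ vertices of this set, and consider the resulting coloring of $k$-sets on the rest. Given a $(k+1)$-set $X$, add to it the vertices set aside. In the resulting $(\ell+1)$-set, the first $w$ positions have the color of position $1$ of $X$, the last $w'$ have the color of position $k+1$, and the others have the colors of positions $2,\dots,k$. So the coloring is good.
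\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We start with the lower bounds. If $s=t$ and $\ell\geq3s$, apply Lemma \ref{lem:ER} with $w=w'=s$. Then $k\geq s+2$, so the coloring is end-disperse, and Theorem \ref{thm:ordered} gives a homogeneous set of size $(\log_{2s-2}n)^{\Omega(1)}$.

Next we show that for all $s\geq1$, $t\geq0$ and $\ell\geq s+t+1$,
\begin{equation}\label{eq:lower}
\hom_\ell^{s,t}(n)\geq(\log_{s+t-1}n)^{\Omega(1)}.
\end{equation}
Apply Lemma \ref{lem:ER} with $w=t+1$ and $w'=s$, and let $N$ be the number of vertices obtained. If the last two positions of a $(k+1)$-set are red, then the red weight exceeds $s$, so the blue weight is at most $t$, and the first position is red too. For a $(k-1)$-set $T$, let $Z$ be the set of vertices $z$ after $T$ with $T\cup\{z\}$ red. By induction on $j=1,\dots,k$, the last $k-j$ vertices of $T$ together with any $j$ vertices of $Z$ form a red set. So $Z$ is red. Either some such $Z$ has size at least $\sqrt N$, or there are at most $N^{k-1/2}$ red $k$-sets, and then Spencer's bound gives a blue set of size $N^{\Omega(1)}$. This proves \eqref{eq:lower}.

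We turn to the upper bounds, which are trivial for $s=1$. For $s\geq3$ and $t<s$, Theorem \ref{thm:construction} with $w=w'=1$ and $k=\ell$ gives an $(s,t)$-disperse $\ell$-graph on $\tw_{s+t}(m)$ vertices whose homogeneous sets have size $m^{O(1)}$. Take $m=\lceil\log_{s+t-1}n\rceil$ and keep $n$ of the vertices. This also settles the case $s=t\geq3$, since every $(s,s-1)$-disperse $\ell$-graph is $(s,s)$-disperse. For $(s,t)=(2,0)$, there are $\ell$-graphs with at most two edges on any $\ell+1$ vertices and independence number $O(\log n)$ \cite{EH72,MS}.

Finally, let $s=t=2$. Let $F$ be a graph on $[D]$ whose homogeneous sets have size $O(\log D)$, such as a random graph. Call a subset of $Q_D$ {\em active} if one of its parts is a single vertex, and the other part again has a single vertex as one of its parts. An $\ell$-set is an edge if it is active, and either these two vertices split off on opposite sides, or the two levels at which they split off are adjacent in $F$.

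If an $(\ell+1)$-set $X$ is active, then all of its positions other than those of these two vertices have the same color. If $X$ is not active, consider its highest node with both parts of size at least $2$. This is the root, or the only node which is a child of the root. For $X-i$ to be active, $x_i$ must lie in a part of size $2$ of this node, and there is at most one such part. So $X$ spans at most two edges, and the $\ell$-graph is $(2,2)$-disperse. Some shape is always an edge and some shape is never an edge, and the levels of a homogeneous comb, apart from the last $\ell$, are homogeneous in $F$. By Lemma \ref{lem:shapes}, all homogeneous sets have size $(\log D)^{O(1)}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:questions}]
Let $D=\lceil\log n\rceil$. It suffices to construct the $\ell$-graph on $Q_D$. An $\ell$-set is an edge if its left part has size less than $j$. Consider an $(\ell+1)$-set with parts of sizes $a$ and $b$. If $a=1$ it spans at least $\ell$ edges, and if $b=1$ it spans at most one. Otherwise it spans $\ell+1$, $j$ or $0$ edges, according to whether $a<j$, $a=j$ or $a>j$. In a clique the left part of every node has size less than $\ell-1$, and in an independent set the same holds for the right part. So homogeneous sets have size at most $\ell D$.

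Fix a set $Z$ of $\ell-2$ vertices, and let $p$ be the length of its longest common prefix. For $0\leq i\leq p$, let $W_i$ be the set of vertices outside $Z$ which agree with $Z$ on the first $i$ coordinates. In the link of $Z$, adjacency between two vertices of $W_p$ depends only on their $(p+1)$-st coordinates, so $W_p$ induces a cograph. For $i<p$, the set $W_i\setminus W_{i+1}$ is homogeneous in the link, and is joined to $W_{i+1}$ by all or none of the possible edges. Hence $W_0$ induces a cograph.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorem \ref{thm:main} leaves out the pair $(s,t)=(2,1)$. Note that every $3$-graph is $(2,1)$-disperse, so for $\ell=3$ this case is the diagonal Ramsey problem for triples. For $\ell\geq4$, \eqref{eq:lower} gives homogeneous sets of size $(\log\log n)^{\Omega(1)}$. In the other direction, we can rule out a power of $\log n$. The proof uses an unbalanced base coloring, as in the three-color construction of Conlon, Fox and Sudakov \cite{CFS_Ramsey}.

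\begin{proposition}
For $\ell\geq6$, we have $\hom_\ell^{2,1}(n)\leq 2^{O(\sqrt{\log\log n})}$.
\end{proposition}
\begin{proof}
Let $a=2^b$, and identify $[D]$ with the set of binary strings with $a$ ones and $b$ zeros. Then $D=2^{\Omega(b^2)}$. Declare both ends free, and let the edges be the $\ell$-subsets of $Q_D$ which lie in $\mS$. This $\ell$-graph is $(2,1)$-disperse by Lemma \ref{lem:pieces}. A comb of size $\ell$ is an edge exactly when the left part of its level set has size $1$.

In the level set of an independent comb, the right part of every node therefore has size less than $\ell-2$. As each string has only $b$ zeros, such a comb has size $O(b)$. So an independent set has depth $O(b)$ and size $2^{O(b)}$. Similarly, a comb which is a clique has size $O(a)$. No edge has two parts of size at least $3$, so by Lemma \ref{lem:shapes} all cliques have size $a^{O(1)}=2^{O(b)}$. Now take the least $b$ with $2^D\geq n$.
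\end{proof}

\begin{problem}
Determine the growth of $\hom_\ell^{2,1}(n)$ for large $\ell$.
\end{problem}

For $s=t$, our constructions do not use the assumption $\ell\geq3s$. Together with \eqref{eq:lower}, they show that for $2s+8\leq\ell<3s$ the Ramsey number lies between towers of height $2s-1$ and $2s$. Our method for saving a logarithm cannot work in this range. Indeed, for $k\leq s+1$, coloring each $k$-set by an arbitrary function of its first and last vertices gives an $(s,s)$-good coloring.

\begin{problem}
What is the tower height for $(s,s)$-disperse $\ell$-graphs when $2s<\ell<3s$?
\end{problem}

It would also be interesting to handle intervals with fewer than eight sizes, and sets of forbidden sizes which are not intervals.

\end{document}
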